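\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\let\le=\leqslant
\let\ge=\geqslant

\title{Simple graded Lie algebras with prescribed components of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a $\Z$-graded Lie algebra with finite-dimensional components over an arbitrary field, and let $N\ge 0$. It is shown that $L$ is a graded subalgebra of a simple $\Z$-graded Lie algebra with finite-dimensional components that coincides with $L$ in all degrees from $-N$ to $N$. In particular, there are continuum many simple $\Z$-graded Lie algebras with finite-dimensional components whose component of degree $0$ vanishes. Thus Mathieu's class $\V$ contains simple algebras, and in characteristic $0$ a simple graded Lie algebra need not be finitely generated. The examples can be chosen to grow more slowly than any given exponential function.
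\end{abstract}

\noindent\textbf{Key words.} Graded Lie algebra, simple Lie algebra, local Lie algebra, embedding, regular automorphism

\section{Introduction}

In this paper a \emph{graded Lie algebra} is a Lie algebra $L=\bigoplus_{i\in\Z}L_i$ such that $[L_i,L_j]\subseteq L_{i+j}$ and \emph{every component $L_i$ is finite-dimensional}. It is \emph{graded-simple} if it is non-abelian and has no graded ideals other than $0$ and $L$. It has \emph{finite growth} if $\dim L_i$ is bounded by a polynomial in $i$.

The study of graded-simple algebras of finite growth was begun by Kac \cite{kac} and completed by Mathieu \cite{ma92}. Over an algebraically closed field of characteristic $0$, these algebras are the finite-dimensional simple algebras, the loop algebras (possibly twisted), the algebras of Cartan type, and the centreless Virasoro algebra. No classification is known without the restriction on growth, but the root decomposition with respect to a Cartan subalgebra of $L_0$ remains available. It divides the graded-simple algebras with $L\ne L_0$ into three families: those of rank at least $2$, and two classes $\mathcal S$ and $\V$ of algebras of rank $1$. Andruskiewitsch and Mathieu \cite{am} used this division to prove that the enveloping algebra of an infinite-dimensional graded-simple Lie algebra is never Noetherian.

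The first two families have familiar members, such as the loop algebras and the Virasoro algebra. The class $\V$ consists of the algebras without real roots. In other words, $L$ is of \emph{class $\V$} if $L\neq L_0$ and every element of $L_0$ acts nilpotently on every $L_i$; we use this as the definition over any field. The extreme case is $L_0=0$, when there is no Cartan subalgebra to work with.

The known results on this class are negative. Over an algebraically closed field of characteristic $0$, a perfect algebra of class $\V$ cannot be finitely generated (Mathieu \cite[Lemma~22]{ma86}; see also \cite[\S\,4]{am}), and by \cite{ma92} a graded-simple algebra of class $\V$ cannot have finite growth. For gradings by a finite cyclic group, the vanishing of the null component forces solubility, by Kreknin's theorem \cite{kr}. These results leave open whether a graded-simple algebra of class $\V$ exists at all. We know of no example in the literature, nor of any graded-simple algebra of characteristic $0$ that is not finitely generated.

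We show that such algebras exist. In fact, simplicity places no restriction on any finite set of components of a graded Lie algebra.

\begin{theorem}\label{main}
Let $L$ be a graded Lie algebra over an arbitrary field $K$, and let $N\ge0$ be an integer. Then $L$ is a graded subalgebra of a graded Lie algebra $S$ with the following properties.
\begin{itemize}
\item[\rm(a)] $S_i=L_i$ for $|i|\le N$.
\item[\rm(b)] For any $x,y\in S$ with $y\ne0$ there are $a,b\in S$ such that $x=[[y,a],b]$. The same is true in $K'\otimes S$ for every field extension $K'$ of $K$. In particular, $S$ is simple and remains simple over every such $K'$.
\item[\rm(c)] $S$ is not finitely generated.
\item[\rm(d)] If the elements of $L_0$ act nilpotently on all the $L_i$, then $S$ is of class $\V$.
\end{itemize}
If real numbers $0<\tau<1$ and $\varepsilon>0$ are given and the series $\sum_i\tau^{|i|}\dim L_i$ converges, then one can also require that
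\begin{itemize}
\item[\rm(e)] $\sum_i\tau^{|i|}(\dim S_i-\dim L_i)\le\varepsilon$.
\end{itemize}
The algebras $S$ with these properties realize continuum many different sequences $(\dim S_i)_{i\in\Z}$.
\end{theorem}

Note that the elements $x,y$ in (b) are not assumed to be homogeneous. Taking $L=0$, $\tau=1/c$ and $\varepsilon=1$, we obtain the following.

\begin{corollary}\label{zero}
Over any field and for any real $c>1$ there are continuum many pairwise non-isomorphic graded Lie algebras $S$ such that $S$ is simple, $S_0=0$, and $\dim S_i\le c^{|i|}$ for all $i$.
\end{corollary}

Here isomorphisms are understood to preserve degrees. Taking for $L$ a finite-dimensional algebra placed in degree $0$, we obtain a description of the possible null components. The necessity of nilpotency in its second part is Engel's theorem.

\begin{corollary}
Every finite-dimensional Lie algebra $\mathfrak g$ is the null component of a simple graded Lie algebra. It is the null component of a simple algebra of class $\V$ if and only if it is nilpotent.
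\end{corollary}

The algebra $S$ is the union of a chain of extensions, in each of which more equations $x=[[y,a],b]$ become soluble. This is a classical way of embedding an algebra in a simple one; for Lie algebras without a grading it goes back to Bokut' \cite{bo}. The difficulty here is to keep the components finite-dimensional, and to keep those of small degree unchanged. New generators cannot be adjoined freely, since one free generator of positive degree and one of negative degree already produce an infinite-dimensional null component.

We adjoin instead two $L$-modules $P$ and $Q$, concentrated in large positive and large negative degrees, together with a bracket $P\otimes Q\to L$. These data form a local Lie algebra in the sense of Kac \cite{kac}, and the algebra that it generates has no new elements of small degree. The modules are induced from finite-dimensional modules over the two opposite subalgebras $L_{\le0}$ and $L_{\ge0}$. The bracket can then be prescribed on the inducing modules subject only to $L_0$-invariance, and this leaves enough freedom to solve our equations.

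The closest earlier construction that we know is due to Chen, Liu and Yang \cite[\S\,12]{cly}. They pair two opposite Verma modules over the Virasoro algebra by Frobenius reciprocity and apply Kac's construction once. This gives a finitely generated simple graded algebra of exponential growth that contains the Virasoro algebra and has a two-dimensional null component. Lemma~\ref{pairing} below is the general form of that pairing.

Corollary~\ref{zero} also has an interpretation in terms of automorphisms and derivations. It shows that in the theorems of Kreknin \cite{kr} and Jacobson \cite{ja55} the finiteness hypotheses cannot be replaced by finite-dimensionality of the eigenspaces (Theorem~\ref{regular}).

The paper is arranged as follows. Notation is fixed in \S\,2. In \S\,3 we prove the form of Kac's construction that we need, and in \S\,4 we construct pairings of induced modules. A single link of the chain is built in \S\,5, and Theorem~\ref{main} is proved in \S\,6. Automorphisms and derivations are considered in \S\,7.

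\section{Preliminaries}

All spaces and unadorned tensor products are over a field $K$. A \emph{graded space} is a space $X=\bigoplus_{i\in\Z}X_i$ with all the $X_i$ finite-dimensional. Modules are left modules, and a graded module over a graded Lie algebra $L$ satisfies $L_iX_j\subseteq X_{i+j}$. We write $U(L)$ for the universal enveloping algebra. As usual, if $X$ and $Y$ are $L$-modules, then $h\in L$ acts on $X\otimes Y$ and $\Hom(X,Y)$ by
\[
h(u\otimes v)=hu\otimes v+u\otimes hv,\qquad (hf)(u)=hf(u)-f(hu).
\]

\begin{notation}
For a graded Lie algebra $L$ put
\[
L^+=\bigoplus_{i>0}L_i,\qquad L^-=\bigoplus_{i<0}L_i,\qquad
L_{\ge0}=L_0\oplus L^+,\qquad L_{\le0}=L^-\oplus L_0.
\]
We fix a real number $0<\tau<1$, and for a graded space $X$ we put
\[
\|X\|=\sum_{i\in\Z}\tau^{|i|}\dim X_i\in[0,\infty].
\]
\end{notation}

If $X$ and $Y$ are both concentrated in non-negative degrees, or both in non-positive degrees, then $X\otimes Y$ is again a graded space and $\|X\otimes Y\|=\|X\|\,\|Y\|$. By the Poincar\'e--Birkhoff--Witt theorem, $U(L^+)$ and $U(L^-)$ are graded spaces, and
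\begin{equation}\label{pbw}
\|U(L^\pm)\|=\prod_{i\ge1}(1-\tau^i)^{-\dim L_{\pm i}}
\le\exp\Bigl(\frac{\|L\|}{1-\tau}\Bigr).
\end{equation}
The inequality holds because $-\log(1-\tau^i)\le\tau^i/(1-\tau)$.

Apart from the theorems of Poincar\'e--Birkhoff--Witt and Engel, the proof uses only the following classical result; see \cite[Ch.~VI]{ja} and \cite{bi}.

\begin{theorem}[Ado, Iwasawa, Birkhoff]\label{ado}
A finite-dimensional Lie algebra over any field has a faithful finite-dimensional module. If the algebra is nilpotent, then the module can be chosen so that all elements of the algebra act on it nilpotently.
\end{theorem}

\section{Local Lie algebras}

The next lemma is a version of Kac's construction of a graded Lie algebra from its local part \cite[Proposition~4]{kac}. We include a proof, since we need it for an infinite-dimensional local part, with an additional grading, and in every characteristic.

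\begin{lemma}\label{local}
Let $L$ be a graded Lie algebra. Let $P$ and $Q$ be graded $L$-modules concentrated in positive and in negative degrees, respectively, and let $\beta\colon P\otimes Q\to L$ be a degree-preserving homomorphism of $L$-modules. Then there are a graded Lie algebra $G$, containing $L$ as a graded subalgebra, and degree-preserving linear maps $p\mapsto\bar p$ and $q\mapsto\bar q$ of $P$ and $Q$ into $G$ such that
\begin{equation}\label{rel}
[h,\bar p]=\overline{hp},\qquad [h,\bar q]=\overline{hq},\qquad [\bar p,\bar q]=\beta(p,q)
\end{equation}
for all $h\in L$, $p\in P$, $q\in Q$. The algebra $G$ is generated by $L$, $\bar P$ and $\bar Q$, and the graded space $G/L$ is a quotient of
\begin{equation}\label{tensor}
\bigoplus_{k\ge1}\bigl(P^{\otimes k}\oplus Q^{\otimes k}\bigr).
\end{equation}
If $\beta\ne0$, then $G\ne L$.
\end{lemma}

\begin{proof}
Let $G$ be the quotient of the free Lie algebra on the space $L\oplus P\oplus Q$ by the multiplication table of $L$ and the relations \eqref{rel}. The ideal of relations is homogeneous, so $G$ is a direct sum of homogeneous components.

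We first show that the natural map $L\to G$ is injective. Consider the $L$-module
\[
M=\bigoplus_{k\ge0}P^{\otimes k}\otimes U(L),
\]
where $L$ acts on $U(L)$ by left multiplication. This module is faithful. Denote the operator of $h\in L$ by $\hat h$. For $p\in P$ define the operator $\hat p$ by $\hat p w=p\otimes w$. For $q\in Q$ define $\hat q$ by induction on $k$: it is zero on $U(L)$, and
\[
\hat q(p\otimes w)=p\otimes\hat qw-\beta(p,q)w .
\]
By these definitions,
\[
[\hat h,\hat p]=\widehat{hp},\qquad [\hat p,\hat q]=\widehat{\beta(p,q)} .
\]
To verify the remaining relation, put $D=[\hat h,\hat q]-\widehat{hq}$. This operator vanishes on $U(L)$. For any $p\in P$ we have
\[
[\hat p,D]=[[\hat p,\hat h],\hat q]+[\hat h,[\hat p,\hat q]]-[\hat p,\widehat{hq}],
\]
and the right-hand side is the operator of the element
\[
-\beta(hp,q)+[h,\beta(p,q)]-\beta(p,hq)=0 .
\]
Thus $D$ commutes with every $\hat p$. These operators generate $M$ from $U(L)$, so $D=0$. Hence $M$ is a $G$-module on which $L$ acts faithfully, and we may regard $L$ as a subalgebra of $G$.

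Put $G^0=L$, $G^1=\bar P$, $G^{-1}=\bar Q$, and for $k\ge1$ put
\[
G^{k+1}=[\bar P,G^k],\qquad G^{-k-1}=[\bar Q,G^{-k}].
\]
Each $G^k$ is invariant under $\ad L$. We claim that $[\bar Q,G^k]\subseteq G^{k-1}$ for $k\ge1$. For $k=1$ this follows from \eqref{rel}, and the induction step is
\[
[\bar Q,G^{k+1}]\subseteq[[\bar Q,\bar P],G^k]+[\bar P,[\bar Q,G^k]]
\subseteq[L,G^k]+[\bar P,G^{k-1}]\subseteq G^k .
\]
Similarly, $[\bar P,G^{-k}]\subseteq G^{-k+1}$. The sum $\sum_{k\in\Z}G^k$ therefore contains the generators and is invariant under commutation with them, so it equals $G$.

For $k\ge1$ the spaces $G^k$ and $G^{-k}$ are images of $P^{\otimes k}$ and $Q^{\otimes k}$ under degree-preserving maps. Hence $G/L$ is a quotient of \eqref{tensor}. The components of \eqref{tensor} are finite-dimensional, because $P$ has only positive degrees and $Q$ only negative ones. So the components of $G$ are finite-dimensional too.

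Finally, the defining relations are also homogeneous for the grading in which $L$, $P$, $Q$ have weights $0$, $1$, $-1$. Therefore $\bar P\cap L=0$. If $\beta\ne0$, then $\bar P\neq0$ by \eqref{rel}, and so $G\ne L$.
\end{proof}

\section{Induced modules and pairings}

Let $L$ be a graded Lie algebra. Let $A$ be a finite-dimensional graded $L_{\le0}$-module and $B$ a finite-dimensional graded $L_{\ge0}$-module. Consider the induced modules
\begin{equation}\label{PQ}
P=U(L)\otimes_{U(L_{\le0})}A,\qquad Q=U(L)\otimes_{U(L_{\ge0})}B .
\end{equation}
By the Poincar\'e--Birkhoff--Witt theorem there are isomorphisms of graded $L_0$-modules
\begin{equation}\label{free}
P\cong U(L^+)\otimes A,\qquad Q\cong U(L^-)\otimes B,
\end{equation}
where $L_0$ acts on $U(L^\pm)$ by the adjoint action. In particular, $P$ and $Q$ have finite-dimensional components. We identify $A$ and $B$ with $1\otimes A\subseteq P$ and $1\otimes B\subseteq Q$.

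\begin{lemma}\label{pairing}
Every degree-preserving homomorphism of $L_0$-modules $A\otimes B\to L$ extends to a degree-preserving homomorphism of $L$-modules $P\otimes Q\to L$.
\end{lemma}

\begin{proof}
By \eqref{free}, the natural homomorphism of $L_{\le0}$-modules
\[
U(L_{\le0})\otimes_{U(L_0)}B\to Q
\]
is bijective. Let $X$ be any $L$-module, not necessarily graded. Applying Frobenius reciprocity twice, we obtain
\begin{align*}
\Hom_L(P\otimes Q,X)&\cong\Hom_L\bigl(P,\Hom(Q,X)\bigr)
\cong\Hom_{L_{\le0}}\bigl(A,\Hom(Q,X)\bigr)\\
&\cong\Hom_{L_{\le0}}\bigl(Q,\Hom(A,X)\bigr)
\cong\Hom_{L_0}\bigl(B,\Hom(A,X)\bigr)\\
&\cong\Hom_{L_0}(A\otimes B,X).
\end{align*}
The composite map is restriction to $A\otimes B$. Taking $X=L$ gives the required extension.

Now take for $X$ the quotient of $P\otimes Q$ by the submodule generated by $A\otimes B$. The projection onto $X$ restricts to zero on $A\otimes B$, so it is zero. Thus $A\otimes B$ generates the $L$-module $P\otimes Q$. A homomorphism that preserves degrees on $A\otimes B$ therefore preserves them on all of $P\otimes Q$.
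\end{proof}

\section{Elementary extensions}

We now choose the modules $A$ and $B$. The parameter $m$ below only shifts their degrees.

\begin{proposition}\label{step}
Let $L$ be a graded Lie algebra, let $t\ge1$ be an integer, and suppose that $W=\bigoplus_{|i|\le t}L_i$ is non-zero. For every integer $m>2t$ there is a graded Lie algebra $G=G(L,t,m)$, containing $L$ as a proper graded subalgebra, with the following properties.
\begin{itemize}
\item[\rm(i)] $G_i=L_i$ for $|i|<m-2t$.
\item[\rm(ii)] Let $K'$ be a field extension of $K$ and let $x,y\in K'\otimes W$. If $y$ has a non-zero component of degree at most $0$, then $x=[[y,u],v]$ for some $u,v\in K'\otimes G$.
\item[\rm(iii)] If the elements of $L_0$ act nilpotently on all the $L_i$, then they act nilpotently on all the $G_i$.
\item[\rm(iv)] If $\|L\|<\infty$, then $\|G(L,t,m)\|\to\|L\|$ as $m\to\infty$.
\end{itemize}
\end{proposition}

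\begin{proof}
\textbf{The module $A$.} Let $V$ be a faithful finite-dimensional $L_0$-module. Under the hypothesis of (iii) the algebra $L_0$ is nilpotent by Engel's theorem, and in that case we choose $V$ so that the elements of $L_0$ act on it nilpotently. Both choices are possible by Theorem~\ref{ado}. We place $V$ in degree $0$ and make it an $L_{\le0}$-module by letting $L^-$ act as zero.

Let $K$ denote the trivial module, placed in degree $0$. The $L_{\le0}$-module $U(L_{\le0})\otimes_{U(L_0)}K$ is isomorphic to $U(L^-)$ as a graded $L_0$-module. Its components of degree less than $-t$ span a submodule. Let $E$ be the quotient by this submodule, which is finite-dimensional.

Put $W_{\le0}=W\cap L_{\le0}$. We claim that the linear map
\begin{equation}\label{faithful}
W_{\le0}\to\operatorname{End}(V\oplus E)
\end{equation}
given by the action is injective. Indeed, let $0\ne z\in W_{\le0}$. If the component $z_0$ of degree $0$ is non-zero, then $z$ acts on $V$ as $z_0$ does, hence non-trivially. If $z_0=0$, then $z$ takes the generator $1$ of $E$ to the image of $z\in U(L^-)$. This image is non-zero, because the degrees of the components of $z$ lie between $-t$ and $-1$.

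Let $A$ be the $L_{\le0}$-module $V\oplus E\oplus K$ with all degrees increased by $m$. It is concentrated in degrees from $m-t$ to $m$.

\medskip
\textbf{The module $B$.} The space $W$ is a finite-dimensional $L_0$-module. Put
\[
B=\Hom(A,W),\qquad B_j=\{b\in B\mid b(A_i)\subseteq W_{i+j}\ \text{ for all } i\}.
\]
This is a graded $L_0$-module concentrated in degrees from $-t-m$ to $2t-m$. We make it an $L_{\ge0}$-module by letting $L^+$ act as zero. The dimensions of $A$ and $B$ do not depend on $m$.

\medskip
\textbf{The algebra $G$.} Define $P$ and $Q$ by \eqref{PQ}. By \eqref{free}, the module $P$ is concentrated in degrees at least $m-t>0$, and $Q$ in degrees at most $2t-m<0$.

The evaluation map $a\otimes b\mapsto b(a)$ is a non-zero degree-preserving homomorphism of $L_0$-modules $A\otimes B\to L$. By Lemma~\ref{pairing} it extends to a degree-preserving homomorphism of $L$-modules $\beta\colon P\otimes Q\to L$. Let $G$ be the algebra given by Lemma~\ref{local}. Since $\beta\ne0$, we have $G\ne L$.

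\medskip
(i) The space \eqref{tensor} has no non-zero components of degree $i$ with $|i|<m-2t$, and $G/L$ is a quotient of it.

\medskip
(ii) We tensor all the spaces and maps constructed above with $K'$ and keep the same notation. The relations \eqref{rel}, the invariance of $\beta$ and the injectivity of \eqref{faithful} are preserved. Since $A$ is finite-dimensional, $B$ becomes the space of all $K'$-linear maps from $A$ to $W$.

Write $y=z+w$ with $z\in W_{\le0}$ and $w\in L^+$. By hypothesis $z\ne0$. As \eqref{faithful} is injective, there is $a'\in V\oplus E$ with $za'\ne0$. Put
\[
a=(a',1)\in(V\oplus E)\oplus K'=A .
\]
Then $za=(za',0)$, so $a$ and $za$ are linearly independent. Hence there is $b\in B$ such that
\[
b(a)=0,\qquad b(za)=x .
\]
We have $wb=0$ in $Q$, since $L^+$ annihilates $B$. The invariance of $\beta$ now gives
\[
\beta(wa,b)=[w,\beta(a,b)]-\beta(a,wb)=[w,b(a)]=0 .
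\]
Therefore, by \eqref{rel},
\[
[[y,\bar a],\bar b]=\beta(ya,b)=\beta(za,b)+\beta(wa,b)=b(za)=x .
\]

\medskip
(iii) Let $h\in L_0$. The derivation $\ad h$ is locally nilpotent on $L$, and hence on $U(L^+)$ and $U(L^-)$. So $h$ acts nilpotently on $E$. By the choice of $V$, it also acts nilpotently on $A$, and hence on $B=\Hom(A,W)$. By \eqref{free}, it acts locally nilpotently on $P$ and $Q$.

Thus the derivation $\ad h$ of $G$ is locally nilpotent on a set of generators, and by the Leibniz rule it is locally nilpotent on $G$. It preserves each finite-dimensional component $G_i$, so it is nilpotent on $G_i$.

\medskip
(iv) By \eqref{free},
\[
\|P\|\le\tau^{m-t}\,\|U(L^+)\|\dim A,\qquad
\|Q\|\le\tau^{m-2t}\,\|U(L^-)\|\dim B .
\]
The numbers $\|U(L^\pm)\|$ are finite by \eqref{pbw}, so $\|P\|$ and $\|Q\|$ tend to $0$ as $m\to\infty$. By Lemma~\ref{local},
\[
\|L\|\le\|G\|\le\|L\|+\sum_{k\ge1}\bigl(\|P\|^k+\|Q\|^k\bigr),
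\]
and the last sum tends to $0$.
\end{proof}

Replacing every degree $i$ by $-i$ does not change $W$ or $\|L\|$. We may therefore reverse the grading of $L$, apply Proposition~\ref{step}, and reverse the grading of the result. This gives an extension $G^*(L,t,m)$ with the same properties, except that in (ii) the words ``at most $0$'' are replaced by ``at least $0$''.

\section{Main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
The conditions below that involve $\varepsilon$ are imposed only when $\|L\|<\infty$ and property (e) is required.

Choose an integer $t_0>N$ with $\tau^{t_0}\le\varepsilon/2$. Let $L^{(0)}=L\oplus Ke$, where $e$ is a central element of degree $t_0$. Its only purpose is to ensure that the space $W$ in Proposition~\ref{step} is non-zero.

Suppose that a graded Lie algebra $L^{(k)}\supseteq L^{(0)}$ and an integer $t_k\ge t_0$ have been constructed. Put
\[
L^{(k+1)}=
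\begin{cases}
G(L^{(k)},t_k,m_k)&\text{if $k$ is even},\\
G^*(L^{(k)},t_k,m_k)&\text{if $k$ is odd},
\end{cases}
\]
where the integer $m_k$ is chosen so that
\begin{equation}\label{choice}
m_k>3t_k,\qquad \|L^{(k+1)}\|\le\|L^{(k)}\|+2^{-k-2}\varepsilon .
\end{equation}
By Proposition~\ref{step}(iv), every sufficiently large $m_k$ will do. Then choose any integer $t_{k+1}>t_k$. We obtain a strictly increasing chain of graded Lie algebras, and we set
\[
S=\bigcup_{k\ge0}L^{(k)} .
\]

Since $m_k-2t_k>t_k$, the passage from $L^{(k)}$ to $L^{(k+1)}$ does not change the components of degree $i$ with $|i|\le t_k$. The sequence $(t_k)$ is increasing, so
\begin{equation}\label{stable}
S_i=L^{(k)}_i\qquad\text{whenever } |i|\le t_k .
\end{equation}
In particular, all components of $S$ are finite-dimensional. The case $k=0$ of \eqref{stable} gives (a).

To prove (b), let $x,y\in K'\otimes S$ with $y\ne0$. For all sufficiently large $k$, the non-zero components of $x$ and $y$ have degrees between $-t_k$ and $t_k$. By \eqref{stable}, both elements then belong to $K'\otimes\bigoplus_{|i|\le t_k}L^{(k)}_i$. If $y$ has a non-zero component of degree at most $0$, take such a $k$ to be even. Otherwise $y$ has a non-zero component of positive degree, and we take $k$ to be odd. By Proposition~\ref{step}(ii), or by its reversed form, $x=[[y,a],b]$ for some $a,b\in K'\otimes L^{(k+1)}$. As $S\neq0$, it follows that $K'\otimes S$ is non-abelian and has no proper non-zero ideals.

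Every finite subset of $S$ lies in one of the proper subalgebras $L^{(k)}$, which proves (c). Property (d) follows by induction from Proposition~\ref{step}(iii) and \eqref{stable}. By \eqref{choice},
\[
\|S\|=\lim_{k\to\infty}\|L^{(k)}\|\le\|L\|+\frac\varepsilon2+\sum_{k\ge0}2^{-k-2}\varepsilon=\|L\|+\varepsilon ,
\]
which is (e).

It remains to produce continuum many sequences of dimensions. At step $k$, take a value $m$ of $m_k$ that satisfies \eqref{choice}. The resulting extension is proper, so it enlarges the component of some degree $j$. Take a second value $m'$ that satisfies \eqref{choice} and $m'-2t_k>|j|$. The extension given by $m'$ leaves the component of degree $j$ unchanged. In both cases choose $t_{k+1}>\max(t_k,|j|)$. By \eqref{stable}, the two choices lead to different values of $\dim S_j$, whatever is done at later steps. Such a pair of choices is available at every step, so distinct infinite binary sequences give algebras $S$ with distinct sequences $(\dim S_i)_{i\in\Z}$.
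\end{proof}

\section{Regular automorphisms and derivations}

An automorphism of a Lie algebra is \emph{regular} if it has no non-zero fixed points. By Kreknin's theorem \cite{kr}, a Lie algebra of any dimension with a regular automorphism of finite order is soluble. By Jacobson's theorem \cite{ja55}, a finite-dimensional Lie algebra of characteristic $0$ with an invertible derivation is nilpotent. Both conclusions fail for diagonalizable operators with finite-dimensional eigenspaces, even when all the eigenvalues lie in a cyclic group.

\begin{theorem}\label{regular}
Over every field $K$ there is a simple Lie algebra $S$ with the following properties.
\begin{itemize}
\item[\rm(a)] For every $\lambda\in K^\times$ that is not a root of unity, $S$ has a diagonalizable automorphism $\varphi$ whose eigenvalues are powers of $\lambda$ and have finite multiplicities, and such that $\varphi^n$ is regular for every $n\ne0$.
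\item[\rm(b)] If $K$ has characteristic $0$, then $S$ has an invertible diagonalizable derivation whose eigenvalues are integers and have finite multiplicities.
\end{itemize}
\end{theorem}

\begin{proof}
Let $S$ be a simple graded Lie algebra with $S_0=0$, given by Corollary~\ref{zero}.

For (a), let $\varphi$ act on $S_i$ as multiplication by $\lambda^i$. This is an automorphism. The powers of $\lambda$ are distinct, so the eigenspaces of $\varphi$ are the non-zero components $S_i$. For $n\ne0$ the space of fixed points of $\varphi^n$ is $S_0=0$.

For (b), let the derivation act on $S_i$ as multiplication by $i$. Its eigenspaces are again the non-zero components $S_i$, and it is invertible because $S_0=0$.
\end{proof}

\end{document}
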